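# Full indexability of service stations with general service requirements and arbitrary input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glazebrook, Hodge and Kirkbride proved that a station drawing on a pool of servers is *fully indexable* when arrivals are Poisson, service is exponential, holding costs are linear and the service rate is increasing and strictly concave in the team size. We remove all four hypotheses. For batch Markovian arrivals, any service distribution with finite mean, any nondecreasing unbounded holding cost and arbitrary service speeds, the station is fully indexable under the average cost criterion. Its indices come from the least solution of a monotone equation. For arbitrary input, with no independence or stationarity, optimal policies using whole numbers of servers need not exist. With time sharing, full indexability holds for finite horizon and discounted costs, and for average costs under a stability condition which covers the $GI/GI/1$ queue. Monotonicity of the holding cost cannot be dropped. We also remove the diminishing returns assumptions from the spinning plates model.

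*Key words:* dynamic resource allocation, full indexability, general service times, index policy, queueing control, restless bandits.

## 1. Introduction

Gittins [6] solved the multi-armed bandit problem by attaching an index to each project. Whittle [18] carried the idea over to restless projects, for which an index exists only if the optimal use of a resource falls as its price rises. Weber [17] outlined a version with several levels of activity. Glazebrook, Hodge and Kirkbride [7] developed the corresponding notion of full indexability for a divisible resource, and established it for a controlled $M/M/1$ station (their Theorem 9) and for a birth–death asset (their Theorem 11). They identified its verification as the main obstacle to wider use of their method.

Since then, Hodge and Glazebrook have studied make-to-stock queues [10] and the asymptotic optimality of the greedy index heuristic given full indexability [11]. Niño-Mora [15] has given a verification theorem for multi-level projects, whose conditions must be checked model by model. For general service times, indexability is known for two-action $M/G/1$ models with uninterrupted services [8, 14]. The service rate control literature, including [5, 16] and the treatment of modulated arrivals in [12], establishes monotonicity in the queue length. Indexability requires monotonicity in the price. We know of no earlier proof of it for a multi-level station with a general service distribution.

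The argument of [7] uses the birth–death structure of the head count. With general service requirements the state must also record attained service, and that structure is lost. We use two substitutes.

In Section 3 we treat batch Markovian arrivals and general service. Differencing the optimality equation across a service completion eliminates the unknown average cost and leaves a monotone fixed point equation. This gives full indexability in exactly the sense of [7] (Theorem 4). An example shows that it can fail for a convex holding cost which is not monotone.

In Section 4 the input is arbitrary. Once the input is fixed, a first come first served station is described by one number, the work done so far, and the maximum and minimum of two feasible schedules are feasible. This gives full indexability with time sharing (Theorem 7), and an example shows that time sharing is necessary. Section 5 treats assets, and Section 6 concludes.

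## 2. Dynamic resource allocation and full indexability

Several projects share a resource, and a project run at level $a\in\{0,\dots,S\}$ consumes it at rate $a$. The Lagrangian relaxation in [7, Section 2] yields one problem for each project, in which resource is bought at a price $W>0$. Put $h=1/W$. The resulting problem $Q(h)$ is to minimize the long run average of $h$ times the project's cost rate plus its resource level. We abbreviate deterministic, stationary and Markov to DSM.

**Definition 1 (Full indexability [7]).** A project is fully indexable if there are DSM policies $u_h$, optimal for $Q(h)$ from every initial state, such that $u_h(\xi)$ is nondecreasing in $h$ for every state $\xi$. Its index is
$$W(a,\xi)=\inf\{W>0:u_{1/W}(\xi)\le a\}\in[0,\infty].$$

This is a property of one project, so we consider a single station or asset throughout.

## 3. A pool of servers with general service requirements

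The station is specified as follows.

1. There is a finite set of phases. *Events* occur at Poisson rate $\nu$. At an event in phase $i$, with probability $p_k(i,j)$, a batch of $k\ge0$ customers arrives and the phase becomes $j$. The matrix $\bar P=\sum_kp_k$ is irreducible, with stationary law $\pi$, and $0<\sum_{k,i,j}kp_k(i,j)<\infty$.
2. Service requirements are i.i.d. copies of a positive variable $\sigma$ with finite mean, independent of the arrivals. Write $\bar F(x)=\mathbb P(\sigma>x)$. Service is first come first served.
3. At level $a$, work is done at speed $\mu(a)\ge0$. We assume only that $\bar\mu=\max_a\mu(a)>0$. Let $\mu_*$ be the least positive speed.
4. The holding cost rate $c(n)$ is nondecreasing, with $c(0)=0$ and $c(n)\to\infty$.

The state $\xi=(n,i,x)$ records the head count, the phase and the work done on the customer in service. Here $\bar F(x)>0$, and $x=0$ if $n=0$. A policy chooses the level $a(t)$ from the observed history of the state $X(t)$. With $N(t)$ the head count, put
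$$J_t=\mathbb E\int_0^t\{hc(N(s))+a(s)\}\,ds.$$
The average cost is $\liminf J_t/t$. Our results hold equally for the upper limit.

### 3.1. Stations are fully indexable

If a unit of time costs $y\ge0$, the cheapest way to do a unit of work costs
$$\psi(y)=\min_{a:\,\mu(a)>0}\frac{y+a}{\mu(a)}.$$
Let $\alpha(y)$ be the smallest minimizer. For every level $a$,
$$\mu(a)\psi(y)\le y+a,\qquad\text{with equality if }a=\alpha(y).\tag{1}$$

The function $\alpha$ is nondecreasing. Indeed, let $y<y'$ have levels $a,a'$. The two minimality inequalities give $\mu(a')\ge\mu(a)$, and then $a'<a$ would make $a'$ strictly better than $a$ at $y$.

The function $\psi$ is piecewise linear with slopes in $[1/\bar\mu,1/\mu_*]$, and has slope $1/\bar\mu$ on some interval $[K,\infty)$ with $K\ge0$. Functions of $y$ are extended to $y=\infty$ by taking limits.

Write $Pf(n,i,x)=\sum_{k,j}p_k(i,j)f(n+k,j,x)$ and $\Delta c(n)=c(n)-c(n-1)$. Fix $\kappa>\nu/\mu_*$. For a measurable function $y$ of the state, with values in $[0,\infty]$ and vanishing when $n=0$, define for $n\ge1$
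$$Gy=\{\kappa y-\nu\psi(y)\}+\nu P\psi(y),$$
$$\Phi y(n,i,x)=\mathbb E\Big[e^{-\kappa(\sigma-x)}\{h\Delta c(n)+y(n-1,i,0)\}+\int_x^\sigma e^{-\kappa(s-x)}Gy(n,i,s)\,ds\ \Big|\ \sigma>x\Big].\tag{2}$$
Set $\Phi y=0$ when $n=0$.

By the choice of $\kappa$, $G$ preserves order, and $G0=0$. Hence $\Phi$ preserves order and increasing limits. It follows that
$$y_h=\lim_{m\to\infty}\Phi^m0$$
is a fixed point of $\Phi$, and lies below every nonnegative $y$ with $\Phi y\le y$. It is nondecreasing in the sequence $h\Delta c(\cdot)$ and continuous under increasing limits of that sequence.

Our policy is
$$u_h(n,i,x)=\alpha(y_h(n,i,x))\quad(n\ge1),\qquad u_h(0,i,0)=0.\tag{3}$$
It uses positive speeds in nonempty states, so it defines a process: between events, taking a customer from $x$ to $x'$ requires time $\int_x^{x'}ds/\mu(u_h(n,i,s))$.

To prove optimality we build a bias function from $y=y_h$. Put $z=\psi(y)$ for $n\ge1$, and $z=V=0$ for $n=0$. Define
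$$w(n,i,x)=\frac1{\bar F(x)}\int_x^\infty\bar F(s)z(n,i,s)\,ds,\qquad V(n,i,x)=V(n-1,i,0)+w(n,i,x),$$
$$R(i)=\nu PV(0,i,0),\qquad\gamma=\sum_i\pi(i)R(i).$$
Call the cost function *regular* if $\gamma$ and $V$ are finite. In that case let $v_0$ solve $\nu(\bar Pv_0-v_0)+R=\gamma$ with $\min v_0=0$, and put $v(n,i,x)=V(n,i,x)+v_0(i)\ge0$.

Like George and Harrison [5], we approximate by truncating the holding cost. The construction above, and Lemmas 2 and 3 below, apply also to $c_k(n)=c(\min\{n,k\})$. We mark the resulting objects with a superscript $k$. Then $y^k,w^k,V^k,R^k,\gamma^k$ increase to $y,w,V,R,\gamma$.

**Lemma 1.** *Each $y^k$ is bounded, and each $c_k$ is regular.*

*Proof.* Run the station at speed $\bar\mu$ from $\xi$ until it empties, if it ever does. Let $f(\xi)$ be the expected sum of $h\Delta c_k(n)$ over departures, where $n$ is the head count just before the departure. Only departures with $n\le k$ contribute.

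Put $q=\mathbb Ee^{-\nu\sigma/\bar\mu}$. After any departure with $n\le k$, the station empties before the next event with probability at least $q^k$, and this takes fewer than $k$ further departures. The expected number of such departures is therefore at most $kq^{-k}$, so $f$ is bounded.

Per unit of work, events occur at rate $\nu/\bar\mu$. Add dummy events to raise this rate to $\kappa$, and condition on the first event or completion. This shows that $f$ is a fixed point of (2) for the cost $c_k$, with $G$ replaced by
$$G^0f=\kappa f+(\nu/\bar\mu)(Pf-f).$$
Let $\bar y=f+K$ for $n\ge1$ and $\bar y=0$ for $n=0$. Then $G\bar y=G^0f+\kappa K$, whence $\Phi\bar y\le\bar y$ and $y^k\le\bar y$. Regularity follows because requirements and batch sizes have finite means. ∎

**Lemma 2.** *For a regular cost function, $y$ and $Pv$ are finite, and in every state*
$$hc(n)-\gamma+\nu(Pv-v)=y.\tag{4}$$

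*Proof.* Suppose first that $y$ is bounded. Fix $n\ge1$ and $i$, and put $b=h\Delta c(n)+y(n-1,i,0)$. The equation $y=\Phi y$ reads
$$\bar F(x)y(x)=b\,\mathbb E[e^{-\kappa(\sigma-x)};\sigma>x]+\int_x^\infty e^{-\kappa(s-x)}\bar F(s)Gy(s)\,ds.$$
Add to this $\kappa$ times its integral over $(x,\infty)$. Fubini's theorem gives
$$\bar F(x)y(x)+\kappa\int_x^\infty\bar Fy\,ds=b\bar F(x)+\int_x^\infty\bar F\,Gy\,ds,$$
that is,
$$y(n,i,x)+\nu w(n,i,x)=h\Delta c(n)+y(n-1,i,0)+\nu Pw(n,i,x).\tag{5}$$
By Lemma 1 and monotone convergence, (5) holds in $[0,\infty]$ without boundedness.

By (2),
$$y(n+1,i,s)\ge\mathbb E[e^{-\kappa(\sigma-s)}\mid\sigma>s]\,y(n,i,0).$$
Since $w(n+1,i,0)<\infty$, it follows that $y(n,i,0)<\infty$. Equation (5) at $x=0$ now gives $Pw(n,i,0)<\infty$. Therefore $Pw(n,i,x)\le Pw(n,i,0)/\bar F(x)$ is finite, and by (5) so is $y$.

For $n=0$, equation (4) is the definition of $v_0$. For $n\ge1$ we have $v(n,i,x)=v(n-1,i,0)+w(n,i,x)$. Arrivals do not depend on $n$ or $x$, so also
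$$Pv(n,i,x)=Pv(n-1,i,0)+Pw(n,i,x).$$
Finiteness of $Pv$ and equation (4) now follow from (5) by induction on $n$. ∎

**Lemma 3.** *Let the cost function be regular and the initial state be $\xi$.*

*(i) Under $u_h$, every bounded stopping time $\tau$ satisfies*
$$\mathbb E\Big[\int_0^\tau\{hc(N)+a\}\,ds+v(X(\tau))\Big]\le v(\xi)+\gamma\,\mathbb E\tau.$$

*(ii) If $y$ is bounded, there is a constant $C$ such that every policy satisfies $J_t\ge\gamma t-C\,\mathbb EN(t)-o(t)$.*

*Proof.* Suppose $X(t)=(n,i,x)$ and the customers present have requirements $\sigma_1,\dots,\sigma_n$. Put
$$Z(t)=\int_x^{\sigma_1}z(n,i,s)\,ds+\sum_{l=2}^n\int_0^{\sigma_l}z(n-l+1,i,s)\,ds,$$
with $Z(t)=0$ if $n=0$. Between events, $Z$ is absolutely continuous, including at departures, and has derivative $-\mu(a)z(X)$. Its conditional mean given the observed history is $V(X(t))$. Thus $v(X)+\int\mu(a)z\,ds$ is a martingale between events.

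Let $\tau_m$ be the time of the $m$th event, with $\tau_0=0$. With integrals taken over $(\tau_m,\tau_{m+1})$, we obtain
$$\mathbb E\int\{\nu v+\mu(a)z\}\,ds=\mathbb Ev(X(\tau_m)),\qquad\mathbb E\int\nu Pv\,ds=\mathbb Ev(X(\tau_{m+1})).$$
By (4), $\nu Pv\le\nu v+y+\gamma$. In case (i) we have $y\le\mu(a)z$, and in case (ii) $y$ is bounded. In both cases these expectations are finite, by induction on $m$.

Compensating the jumps at events now shows that
$$v(X(t))-\int_0^t\{\nu(Pv-v)-\mu(a)z\}\,ds,$$
stopped at $\tau_m$, is a martingale. By (1) and (4), the integrand is at least $\gamma-hc(N)-a$, with equality under $u_h$. Fatou's lemma gives (i).

In case (ii), $Z$ is bounded on $[0,t]$ by a multiple of the total work which has entered by time $t$, and this is integrable. So the variables $v(X(t\wedge\tau_m))$ are uniformly integrable, and
$$J_t\ge\gamma t-\mathbb Ev(X(t)).$$
Moreover $\mathbb Ev(X(t))\le C(1+\mathbb EN(t)+\mathbb E\sigma_t^*)$, where $\sigma_t^*$ is the largest requirement which has entered by time $t$. For every $M$ we have $\sigma_t^*\le M+\sum\sigma_l1\{\sigma_l>M\}$, the sum being over those requirements. Hence $\mathbb E\sigma_t^*=o(t)$. ∎

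**Theorem 4 (Full indexability).**

*(i) For every $h>0$, the DSM policy (3) is optimal for $Q(h)$ among all policies and from every initial state. Its average cost is $\gamma\le\infty$.*

*(ii) The functions $y_h$, $w$ and $u_h$ are nondecreasing in $h$. In particular, the station is fully indexable.*

*(iii) If $c$ is convex, then $u_h$ and the indices are also nondecreasing in $n$.*

*Proof.* We first show that every policy costs at least $\gamma$. Take a policy with average cost $\ell<\infty$, and let $t\to\infty$ along a sequence on which $J_t/t\to\ell$.

Dominate the arrivals by a compound Poisson process $\bar A$ of finite mean rate $\Lambda$. Let $0<\varepsilon<1$ and $c(L)>0$. For $s\in[(1-\varepsilon)t,t]$,
$$N(t)\le L+\bar A(t)-\bar A((1-\varepsilon)t)+\{N(0)+\bar A(t)\}1\{N(s)>L\}.$$
The law of large numbers in $L^1$ gives $\mathbb E(N(0)+\bar A(t)-2\Lambda t)^+=o(t)$. Averaging over $s$, we find
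$$\mathbb EN(t)\le L+\varepsilon\Lambda t+\frac{2\Lambda J_t}{\varepsilon hc(L)}+o(t).$$
Divide by $t$, pass to the limit, and let $L\to\infty$ and then $\varepsilon\to0$. This shows that $\mathbb EN(t)/t\to0$ along the sequence. Since $c\ge c_k$, Lemmas 1 and 3(ii) give $\ell\ge\gamma^k$ for every $k$. Hence $\ell\ge\gamma$. This proves (i) when $\gamma=\infty$.

Suppose now that $\gamma<\infty$. We show that $c$ is regular. Since $R^k\to R<\infty$, the vectors $v_0^k$ have a common bound $C$.

Fix $n\ge1$ and $i$, and start from an empty state. Choose $\delta$ with $\mathbb P(\delta<\sigma<1/\delta)>0$. Choose a finite sequence of event types, of positive probability, which brings $n'>n$ customers and ends in phase $i$. The following hold together with some probability $p>0$:

- these events all occur before time $\delta/\bar\mu$;
- the $n'$ requirements lie in $(\delta,1/\delta)$;
- no other event occurs by time $t=\delta/\bar\mu+n'/(\delta\mu_*)$.

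In that case every policy $u_h^k$ visits $(n,i,0)$ by time $t$. Apply Lemma 3(i) for $c_k$ at the minimum of $t$ and the hitting time of this state. It gives $pV^k(n,i,0)\le C+\gamma t$ for all $k$. Thus $V(n,i,x)\le V(n,i,0)/\bar F(x)<\infty$.

Lemma 3(i) for $c$ now gives $J_t\le v(\xi)+\gamma t$ under $u_h$. This proves (i).

Part (ii) follows because $\Phi$ is nondecreasing in $h$, and $\psi$ and $\alpha$ are nondecreasing.

For (iii), let $\hat y(n,i,x)=y_h(n+1,i,x)$ for $n\ge1$, and $\hat y=0$ for $n=0$. Since $\Delta c(n)\le\Delta c(n+1)$, we have $\Phi\hat y\le\hat y$. Hence $y_h\le\hat y$. ∎

*Remark.* For exponential $\sigma$, the iterates $\Phi^m0$ do not depend on $x$, so $u_h$ changes level only at transitions. Taking Poisson arrivals and linear $c$ recovers the station theorem of [7].

### 3.2. Computation of station indices

Let $\theta_a=\sup\{y\ge0:\alpha(y)\le a\}$. If this set is empty, the index for level $a$ is infinite in nonempty states. Otherwise, since $\alpha$ is left continuous, for $n\ge1$
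$$W(a,\xi)=\inf\{W>0:y_{1/W}(\xi)\le\theta_a\}.$$
Replacing $y_{1/W}$ by the iterates $\Phi^m0$ gives lower bounds which increase to the index.

As an illustration, take Poisson arrivals of rate $\lambda<\bar\mu/\mathbb E\sigma$ and $c(n)=n$. At full speed, the expected number of departures until the station empties is
$$D(n,x)=n+\frac{\lambda\{\mathbb E(\sigma-x\mid\sigma>x)+(n-1)\mathbb E\sigma\}}{\bar\mu-\lambda\mathbb E\sigma}.$$
The function $hD$ is the least fixed point of (2) with $G^0$ in place of $G$. As $y_h$ is nondecreasing in $n$, we have $Gy_h\ge G^0y_h$, and so $y_h\ge hD$. If $h\inf D\ge K$, then $hD$ is also a fixed point of $\Phi$, and $y_h=hD$.

In the model of [7] we may take $K=\theta_{S-1}$, and this condition becomes
$$h\ge\{\mu(S)-\lambda\}\Big\{\frac1{\mu(S)-\mu(S-1)}-\frac S{\mu(S)}\Big\}.$$
The right-hand side is the first breakpoint $j_1$ of their algorithm.

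### 3.3. A station which is not fully indexable

Full indexability can fail in make-to-stock models [10]. The following example shows that monotonicity of $c$ cannot be replaced by convexity in Theorem 4.

**Example 1.** Take Poisson arrivals of rate 10, exponential requirements of mean 1, speeds $(\mu(0),\mu(1),\mu(2))=(1,16,21)$, and $c(n)=|n-1|$. Let
$$\phi(z)=\max\{z,\,16z-1,\,21z-2\},$$
whose breakpoints are $1/15$ and $1/5$. In terms of the bias increments $z_n$, the optimality equations are
$$\gamma=h+10z_1,\qquad\gamma=h(n-1)+10z_{n+1}-\phi(z_n)\quad(n\ge1).$$
For $h\in\{2,3\}$ they are solved by
$$21z_1+\tfrac{11}{10}\phi(z_1)=2-\tfrac{21}{110}h,\qquad z_n=z_1+\frac{h+\phi(z_1)}{10}+\frac{(n-2)h}{11}\quad(n\ge2).$$
Here $z_n>1/5$ for $n\ge2$. For $h=2$ we have $1/15<z_1<1/5$, and for $h=3$ we have $0<z_1<1/15$.

A DSM policy of finite cost gives an irreducible birth–death chain with finite stationary mean. By detailed balance, its cost exceeds $\gamma$ by the stationary mean of its shortfall in the optimality equations. So in state 1 every optimal DSM policy uses level 1 when $h=2$ and level 0 when $h=3$. The station is not fully indexable.

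## 4. Stations with arbitrary input

Customers now arrive at times $0\le\tau_1\le\tau_2\le\cdots$ with positive requirements $\sigma_1,\sigma_2,\dots$. Their joint law is arbitrary. Let $A(t)<\infty$ count arrivals by time $t$, and put $\Sigma_k=\sigma_1+\dots+\sigma_k$. If work $b$ has been done by time $t$, the head count is
$$N(t,b)=\#\{k\le A(t):\Sigma_k>b\}.$$
We assume that $c\ge0$ is nondecreasing and that $\mathbb Ec(A(t))<\infty$ for every $t$.

We allow time sharing and idling. Any speed $\eta\in[0,\bar\mu]$ is then available at resource rate $g(\eta)$, the least mean team size giving mean speed at least $\eta$. We use only that $g$ is continuous, convex and nondecreasing, with $g(0)=0$.

Information depends both on time and on the work done. As in Mandelbaum's formulation of bandit problems [13], we describe it by a multiparameter filtration. Let $\mathcal F(t,b)$ be complete $\sigma$-fields, increasing in both arguments and right continuous in $b$, with $N(t,b)$ measurable in $\mathcal F(t,b)$. Thus requirements may be hidden, declared on arrival or learned during service, and arrivals may be forecast.

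A *point* is a pair $(t,\beta)$, where $t$ is a time and $\beta$ is a random variable such that
$$0\le\beta\le\Sigma_{A(t)},\qquad\{\beta\le b\}\in\mathcal F(t,b)\ \text{ for all }b.$$
A *plan* from $(t_0,\beta)$ is a nondecreasing, $\bar\mu$-Lipschitz process $B$ such that $B(t_0)=\beta$ and $(t,B(t))$ is a point for every $t\ge t_0$. A *$T$-plan* is a plan which is constant after $T$. Relations between plans are understood almost surely. For a fixed discount rate $r\ge0$, put
$$J_{h,T}(B)=\mathbb E\int_{t_0}^Te^{-rt}\{hc(N(t,B(t)))+g(\dot B(t))\}\,dt.$$

A *policy* assigns a plan to every point, subject to two consistency conditions:

- (a) if $B$ is assigned to $(t_0,\beta)$, then its restriction to $[t,\infty)$ is assigned to $(t,B(t))$;
- (b) the plans assigned to $(t_0,\beta)$ and $(t_0,\beta')$ agree on $\{\beta=\beta'\}$.

Its *action* at a point is the initial speed of the assigned plan,
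$$\eta(t,\beta)=\liminf_{m\to\infty}m\{B(t+1/m)-\beta\}.$$
By (a), $\dot B(t)=\eta(t,B(t))$ almost surely for almost every $t$.

**Definition 2.** The station is fully indexable with time sharing if there are policies, one for each $h$ and optimal from every point, whose actions $\eta_h$ are nondecreasing in $h$ at every point. The index for level $a$ is the infimum of the rational $W>0$ with $g(\eta_{1/W})\le a$.

For average costs we need a stability condition. Let $H_L$ be the plan which works at full speed when more than $L$ customers are present, and otherwise idles. Explicitly,
$$H_L(t)=\{\beta+\bar\mu(t-t_0)\}\wedge\inf_{t_0\le s\le t}\big\{(\beta\vee\Sigma_{(A(s)-L)^+})+\bar\mu(t-s)\big\}.$$
It is a plan because $\{\Sigma_{(A(s)-L)^+}\le b\}=\{N(s,b)\le L\}$. Follow $H_L$ to time $t$, and then work at full speed until the station empties. Let $K_L(t)$ be the expected integral of $1+c(N)$ over this clearing period.

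**Assumption 1.** $c(n)\to\infty$, and $K_L(t)=o(t)$ for every $L\ge1$ and every starting point.

### 4.1. Stations are fully indexable with time sharing

The argument is a pathwise form of Topkis's lattice method [17], related to the crossing argument of Aubry and Le Daeron [2]. It rests on three facts.

First, countable suprema and infima of plans starting at the same time are plans. For infima this uses right continuity in $b$.

Second, for $T<\infty$,
$$J_{h,T}(B\vee D)+J_{h,T}(B\wedge D)=J_{h,T}(B)+J_{h,T}(D).\tag{6}$$
Indeed, $\dot B=\dot D$ almost everywhere on $\{B=D\}$, so at almost every time the two pairs of position and speed are merely permuted.

Third, $J_{h,T}$ is lower semicontinuous under almost sure pointwise convergence of plans. The map $b\mapsto c(N(t,b))$ is lower semicontinuous, the speeds converge weakly, and $g$ is convex. Fatou's lemma then applies.

**Lemma 5.** *For $T<\infty$, there is a smallest optimal $T$-plan $B_{h,T}$ from each point.*

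*Proof.* Let $e(B)$ be the excess of $J_{h,T}(B)$ over its infimum. By (6), both $e(B\vee D)$ and $e(B\wedge D)$ are at most $e(B)+e(D)$.

Choose $T$-plans with $e(B_m)\le2^{-m}$. Lower semicontinuity gives $e(\sup_{m\ge k}B_m)\le2^{1-k}$, and then $e(\limsup B_m)=0$. So an optimal $T$-plan exists.

In the same way, optimal $T$-plans are closed under countable infima. Hence one of them minimizes $\mathbb E\int_{t_0}^T(B-\beta)\,dt$, and this one lies below all the others. ∎

**Lemma 6.** *Let $h\le h'$, $T\le T'<\infty$ and $\beta\le\beta'$. Let $B'$ be an optimal $T'$-plan for $h'$ from $(t_0,\beta')$. Then every $T$-plan $D$ from $(t_0,\beta)$ satisfies*
$$J_{h,T}(B'\wedge D)\le J_{h,T}(D).\tag{7}$$
*Consequently $B_{h,T}$ is nondecreasing in $h$, $T$ and $\beta$.*

*Proof.* Optimality gives $J_{h',T'}(B')\le J_{h',T'}(B'\vee D)$. The functional $J_{h',T'}-J_{h,T}$ consists of holding costs and of resource costs after $T$. Neither is larger for $B'\vee D$ than for $B'$, because $N(t,\cdot)$ is nonincreasing and, after $T$, the speed of $B'\vee D$ is $0$ or $\dot B'$. Therefore $J_{h,T}(B')\le J_{h,T}(B'\vee D)$, and (6) gives (7).

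Now take $D=B_{h,T}$. By (7), the plan $B'\wedge D$, stopped at $T$, is optimal. Minimality of $D$ gives $D\le B'$. ∎

We may therefore define $B_h=\lim_{T\to\infty}B_{h,T}$.

**Theorem 7 (Full indexability for arbitrary input).** *The station is fully indexable with time sharing under each of the following criteria:*

*(i) cost over a finite horizon $T$, with optimal policy $B_{h,T}$;*

*(ii) discounted cost $(r>0)$, with optimal policy $B_h$;*

*(iii) average cost $(r=0)$ under Assumption 1, with optimal policy $B_h$.*

*In each case, from every point and at all later times, the work done is almost surely nondecreasing in $h$.*

*Proof.* Lemma 6 orders the plans, and hence their initial speeds. It remains to prove consistency, and optimality in (ii) and (iii).

*Consistency for finite $T$.* A plan followed to time $t$ can be continued by any plan from $(t,B(t))$. So the tail of $B_{h,T}$ is optimal and smallest, which is (a). Exchanging the plans from $\beta$ and $\beta'$ on the event $\{\beta=\beta'\}$ produces two plans with the same total cost. Both are therefore optimal, and minimality gives (b). Property (b) passes to the limit $B_h$.

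*Property (a) for $B_h$.* Fix $t_1\ge t_0$, and put $\beta_T=B_{h,T}(t_1)$, which increases to $\beta_\infty=B_h(t_1)$. Let $C_T$ be the smallest optimal $T$-plan from $(t_1,\beta_\infty)$. By Lemma 6, $B_h\le\lim C_T$ on $[t_1,\infty)$.

For the reverse inequality, fix $T>t_1$ and count costs from $t_1$. For $T'\ge T$, define a $T$-plan from $(t_1,\beta_{T'})$ by
$$D_{T'}(t)=C_T(t)\wedge\{\beta_{T'}+\bar\mu(t-t_1)\},\qquad t_1\le t\le T.$$
On the initial interval where $C_T$ runs at full speed, $D_{T'}$ does too. There the head counts converge as $T'\to\infty$, except at the finitely many times when $C_T(t)$ equals some $\Sigma_k$. Near any later time, $D_{T'}=C_T$ for all large $T'$. Dominated convergence gives $J_{h,T}(D_{T'})\to J_{h,T}(C_T)$.

By lower semicontinuity and (7),
$$J_{h,T}(B_h\wedge C_T)\le\liminf_{T'\to\infty}J_{h,T}(B_{h,T'}\wedge D_{T'})\le J_{h,T}(C_T).$$
Minimality gives $C_T\le B_h$, which proves (a).

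*Discounted cost.* For any plan $D$ and any $t$,
$$J_{h,t}(B_h)\le\liminf_TJ_{h,t}(B_{h,T})\le\liminf_TJ_{h,T}(B_{h,T})\le J_{h,\infty}(D).$$
Let $t\to\infty$.

*Average cost.* Fix a plan $D$, a time $t$, and $L\ge1$ with $c(L)>0$. Let $C$ equal $D\vee H_L$ up to time $t$, and thereafter work at full speed whenever there is work.

At any time when $H_L>D$, the plan $H_L$ has done some work, so it leaves at least $L$ customers present. Then so does $D$. Hence
$$J_{h,t}(C)\le\Big(1+\frac{g(\bar\mu)}{hc(L)}\Big)J_{h,t}(D).\tag{8}$$

Let $B=B_{h,T}$ with $T>t$, so that $J_{h,T}(B)\le J_{h,T}(B\wedge C)$. Once $C$ has emptied the station at or after time $t$, it stays at or above $B$. Before that, the cost rate of $B\wedge C$ exceeds that of $B$ by at most $hc(N(s,C(s)))+g(\bar\mu)$. Since $C(t)\ge H_L(t)$, it follows that
$$J_{h,t}(B)\le J_{h,t}(B\wedge C)+\{h+g(\bar\mu)\}K_L(t).$$
Apply (7) and (8), and let $T\to\infty$. We obtain
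$$J_{h,t}(B_h)\le\Big(1+\frac{g(\bar\mu)}{hc(L)}\Big)J_{h,t}(D)+\{h+g(\bar\mu)\}K_L(t).$$
Divide by $t$, and let $t\to\infty$ and then $L\to\infty$. Thus $B_h$ minimizes both the lower and the upper average cost. ∎

### 4.2. Renewal input and the need for time sharing

**Proposition 8.** *Let arrivals form a renewal process of rate $\lambda\in(0,\infty)$. Let requirements be i.i.d. and independent of the arrivals, with $\lambda\mathbb E\sigma<\bar\mu$. Suppose that $c(n)\to\infty$, $c(n)=O(n^p)$ and $\mathbb E\sigma^{p+1}<\infty$ for some $p\ge1$. Then Assumption 1 holds.*

*Proof.* We use two results from Gut [9, Chapters 1 and 3], valid for $q\ge1$.

- If a random walk has positive drift and the negative part of its step lies in $L^q$, then its first passage time over a level $u\ge0$ has $L^q$ norm $O(1+u)$.
- A sum of i.i.d. variables in $L^q$, stopped at a stopping time in $L^q$, lies in $L^q$.

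Renewal counts have all moments, so $\mathbb Ec(A(t))<\infty$. Let $l_j$ be the least $l\ge j+L$ such that
$$\sigma_j+\dots+\sigma_l<\bar\mu(\tau_{l+1}-\tau_{j+L}-t_0),$$
and put
$$\zeta_j=\bar\mu^{-1}(\sigma_j+\dots+\sigma_{l_j})\{1+c(l_j-j+1)\}.$$
The index $l_j$ marks the first passage of the walk with steps $\bar\mu(\tau_{l+1}-\tau_l)-\sigma_l$, $l\ge j+L$, over the independent level $\bar\mu t_0+\sigma_j+\dots+\sigma_{j+L-1}$. The two results with $q=p+1$, together with Hölder's inequality, give $\mathbb E\zeta_j<\infty$. The $\zeta_j$ are identically distributed, and $\zeta_j$ is independent of $\tau_j$.

A nonempty clearing period starting at $t$ ends an unbroken stretch of work at full speed. This stretch began with some customer $j\le A(t)$, no later than time $\tau_{j+L}+t_0$. It therefore ends by the completion of customer $l_j$, before the next arrival. The clearing cost is thus at most $\zeta_j$. For every $M$,
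$$K_L(t)\le M+\mathbb EA(t)\,\mathbb E[\zeta_1;\zeta_1>M].$$
Since $\mathbb EA(t)=O(t)$, we conclude that $K_L(t)=o(t)$. ∎

In particular, with linear holding costs, Theorem 7(iii) covers every $GI/GI/1$ station with load below one and finite service variance.

The next example shows that time sharing cannot be omitted from Theorem 7.

**Example 2.** Let $S=1$, $\mu(0)=0$, $\mu(1)=1$, $h=r=1$ and $c(n)=\min\{n,1\}$. One customer is present at time 0, with $\mathbb P(\sigma_1>b)=(1+b)^{-2}$. Further customers, each with requirement 2, arrive at times $\zeta,\zeta+1,\dots$. Here $\zeta$ is independent of $\sigma_1$ and $\mathbb P(\zeta>t)=(1+t)^{-1}$. Only arrivals and departures are observed.

After $\zeta$ the station never empties, so it is optimal to idle. Until $\zeta$ or the first departure, a plan follows a deterministic path $b(t)$. Up to a constant, its cost is
$$\int_0^\infty\frac{e^{-t}}{1+t}\,\frac{1+\dot b}{(1+b)^2}\,dt=\int_0^\infty\frac{e^{-t}}{1+t}\Big\{\frac1{(1+b)^2}+\frac{2+t}{1+t}\,\frac b{1+b}\Big\}\,dt,$$
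by integration by parts.

The last integrand is uniquely minimized by $b(t)=t/(2+t)$, whose speed lies in $(0,1/2]$. Paths with speeds in $\{0,1\}$ approximate this path uniformly, but none equals it. Hence no policy using whole numbers of servers is optimal, even within its own class.

## 5. Spinning plates without diminishing returns

An asset has states $0,\dots,A$ and a nondecreasing return rate $d(n)$. At level $a$ it moves up one state at rate $\lambda(a,n)$ and down one state at rate $\mu(a,n)$, with $\lambda(a,A)=\mu(a,0)=0$. We assume only that $\lambda$ is nondecreasing in $a$ and $\mu$ is nonincreasing in $a$. In [7] they are also required to be strictly concave and strictly convex, respectively.

We further allow uncontrolled shocks of any size, with a generator $\Gamma$ such that $e^{t\Gamma}$ preserves nondecreasing functions. The problem $Q(h)$ is to maximize $hd(n)-a$, discounted or on average. For related sufficient conditions with two actions, see [1, 3].

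**Theorem 9 (Full indexability).** *The asset is fully indexable for every discount rate $r>0$ and under the average criterion.*

*Proof.* As in [7], we use monotonicity of returns under a fixed policy. Let $L_a$ be the generator at level $a$, including the shocks. The discounted value satisfies
$$rv_h=hd+\max_a\{L_av_h-a\}.$$
Let $u_{h,r}$ choose the smallest maximizer.

Take $h<h'$ and put $\delta=v_{h'}-v_h$. In each state, the difference of the two maxima lies between $L_a\delta$ and $L_{a'}\delta$, where $a$ and $a'$ are the respective maximizers. It therefore equals $L\delta$, where $L$ is $\Gamma$ plus a birth–death generator with suitably averaged rates. Hence
$$\delta=(h'-h)\int_0^\infty e^{-rt}e^{tL}d\,dt.$$

Birth–death semigroups preserve nondecreasing functions, and by the Lie product formula so does $e^{tL}$. Thus $\delta$ is nondecreasing in $n$, which makes $L_a\delta$ nondecreasing in $a$. Adding a nondecreasing function of $a$ cannot lower the smallest maximizer. So $u_{h,r}\le u_{h',r}$.

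By Blackwell's theorem [4], after uniformization, for each $h$ a single DSM policy is optimal for all sufficiently small $r$, and any such policy is average optimal. In particular $v_h$ is rational in $r$ near zero, so $u_{h,r}$ is constant for small $r$. These limiting policies are average optimal and inherit the ordering in $h$. ∎

## 6. Conclusions and proposals for further work

Full indexability of a service station does not depend on exponential service, Poisson arrivals, linear costs or diminishing returns. It follows from a fixed order of service and a nondecreasing holding cost. With batch Markovian arrivals it holds for whole-number teams and DSM policies. With arbitrary input it holds for time-shared policies which may depend on the history, subject to Assumption 1 in the average case. Examples 1 and 2 show that neither monotonicity of the cost nor time sharing can simply be dropped.

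We have not decided whether time sharing is ever needed for average costs with renewal input. Our methods do not cover processor sharing or disciplines in which later arrivals overtake earlier ones. We have also not studied the performance of the greedy heuristic built from the new indices.

## References

[1] Akbarzadeh, N. and Mahajan, A. Conditions for indexability of restless bandits and an $O(K^3)$ algorithm to compute Whittle index. arXiv:2008.06111.

[2] Aubry, S. and Le Daeron, P. Y. (1983). The discrete Frenkel–Kontorova model and its extensions I. *Phys. D* **8** 381–422.

[3] Ayesta, U., Gupta, M. K. and Verloop, I. M. A unifying computations of Whittle's index for Markovian bandits. arXiv:1906.10946.

[4] Blackwell, D. (1962). Discrete dynamic programming. *Ann. Math. Statist.* **33** 719–726.

[5] George, J. M. and Harrison, J. M. (2001). Dynamic control of a queue with adjustable service rate. *Oper. Res.* **49** 720–731.

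[6] Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. *J. Roy. Statist. Soc. Ser. B* **41** 148–177.

[7] Glazebrook, K. D., Hodge, D. J. and Kirkbride, C. (2011). General notions of indexability for queueing control and asset management. *Ann. Appl. Probab.* **21** 876–907.

[8] Glazebrook, K. D., Lumley, R. R. and Ansell, P. S. (2003). Index heuristics for multiclass $M/G/1$ systems with nonpreemptive service and convex holding costs. *Queueing Syst.* **45** 81–111.

[9] Gut, A. (2009). *Stopped Random Walks*, 2nd ed. Springer, New York.

[10] Hodge, D. J. and Glazebrook, K. D. (2011). Dynamic resource allocation in a multi-product make-to-stock production system. *Queueing Syst.* **67** 333–364.

[11] Hodge, D. J. and Glazebrook, K. D. (2015). On the asymptotic optimality of greedy index heuristics for multi-action restless bandits. *Adv. in Appl. Probab.* **47** 652–667.

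[12] Kumar, R., Lewis, M. E. and Topaloglu, H. Dynamic service rate control for a single server queue with Markov modulated arrivals. arXiv:1307.2601.

[13] Mandelbaum, A. (1987). Continuous multi-armed bandits and multiparameter processes. *Ann. Probab.* **15** 1527–1556.

[14] Niño-Mora, J. (2006). Restless bandit marginal productivity indices, diminishing returns, and optimal control of make-to-order/make-to-stock $M/G/1$ queues. *Math. Oper. Res.* **31** 50–84.

[15] Niño-Mora, J. (2022). Multi-gear bandits, partial conservation laws, and indexability. *Mathematics* **10** 2497.

[16] Stidham, S. and Weber, R. R. (1989). Monotonic and insensitive optimal policies for control of queues with undiscounted costs. *Oper. Res.* **37** 611–625.

[17] Topkis, D. M. (1978). Minimizing a submodular function on a lattice. *Oper. Res.* **26** 305–321 (cited in Section 4.1). Weber, R. (2007). Comments on: Dynamic priority allocation via restless bandit marginal productivity indices. *TOP* **15** 211–216 (cited in Section 1).

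[18] Whittle, P. (1988). Restless bandits: Activity allocation in a changing world. *J. Appl. Probab.* **25A** 287–298.
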